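\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Simplicity of the Mazorchuk--Wiesner modules]{A short proof of simplicity for the
Virasoro modules of Mazorchuk and Wiesner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only the PBW Theorem, of the simplicity criterion for the
five-parameter family of Virasoro modules introduced by Mazorchuk and Wiesner.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{s1}

All vector spaces are complex, and $U(\mathfrak{g})$ stands for the enveloping algebra of a Lie
algebra $\mathfrak{g}$. The {\em Virasoro algebra} $\mathfrak{V}$ has a basis consisting of a
central element $\mathtt{c}$ and elements $\mathtt{l}_i$, $i\in\mathbb{Z}$, which satisfy
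\begin{displaymath}
[\mathtt{l}_i,\mathtt{l}_j]=(j-i)\mathtt{l}_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}\mathtt{c}.
\end{displaymath}

Fix $z\in\mathbb{C}\setminus\{0\}$, $\theta\in\mathbb{C}$ and
$\mathbf{m}=(m_2,m_3,m_4)\in\mathbb{C}^3$. For $k>4$ put
\begin{equation}\label{eqm}
m_k=(k-3)z^{k-4}m_4-(k-4)z^{k-3}m_3,
\end{equation}
and note that this equality also holds for $k=3,4$. The elements
$\mathtt{l}_k-z^{k-1}\mathtt{l}_1$, $k\geq 2$, span a subalgebra $\mathfrak{a}_z$ of
$\mathfrak{V}$. It has a one-dimensional module $\mathbb{C}_{\mathbf{m}}$ on which
$\mathtt{l}_k-z^{k-1}\mathtt{l}_1$ acts as $m_k$. Letting $\mathtt{c}$ act on
$\mathbb{C}_{\mathbf{m}}$ as $\theta$, we form
\begin{displaymath}
\mathrm{Ind}_{z,\theta}(\mathbb{C}_{\mathbf{m}}):=
U(\mathfrak{V})\otimes_{U(\mathfrak{a}_z\oplus\mathbb{C}\mathtt{c})}\mathbb{C}_{\mathbf{m}}.
\end{displaymath}

Mazorchuk and Wiesner proved in \cite[Theorem~1]{MW} that this module is simple whenever
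$zm_3\neq m_4$, $2zm_2\neq m_3$, $3zm_3\neq 2m_4$ and $z^2m_2+m_4\neq 2zm_3$. They induce in three
stages, and the last stage relies on solutions of linear equations found by computer. We prove
their theorem in the following stronger form, which is due to Tan and Zhao,
see \cite[Section~4]{TZ}.

\begin{theorem}\label{main}
The $\mathfrak{V}$-module $\mathrm{Ind}_{z,\theta}(\mathbb{C}_{\mathbf{m}})$ is simple if and
only if
\begin{equation}\label{cond}
zm_3\neq m_4\quad\text{and}\quad
\big(\,3zm_3\neq 2m_4\ \text{ or }\ z^2m_2+m_4\neq 2zm_3\,\big).
\end{equation}
\end{theorem}

The proof in \cite{TZ}, the simplest earlier one that we know, has three ingredients. The first is
the simplicity of Whittaker modules over $\mathfrak{V}$, quoted from the literature, see
\cite{OW1,LGZ,MZ}. The second is a simplicity theorem for tensor products with the modules
$\Omega(\lambda,b)$ of \cite{LZ}. The third is an isomorphism between
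$\mathrm{Ind}_{z,\theta}(\mathbb{C}_{\mathbf{m}})$ and such a tensor product, obtained by comparing
lexicographic leading terms. The tensor product approach was extended to larger families of
modules in \cite{OW2}.

Our observation is that all three can be bypassed by inducing through a subalgebra $\mathfrak{s}$
of codimension one in $\mathfrak{V}$. The proof of simplicity then takes place inside the given
module, quotes nothing but the PBW Theorem, and uses one integer degree in place of total orders on
monomials. Its techniques have known sources. The subalgebra $\mathfrak{s}$ appears in
\cite[Section~2]{OW2}, where it is used to induce from one-dimensional modules. Our degree is an
analogue of the Kazhdan filtration from Kostant's theory of Whittaker vectors \cite{Ko}, and a
degree of this kind is used for $\mathfrak{V}$ in \cite{FL}. Removing a factor from a PBW monomial
by a suitable commutator is the usual way to treat Whittaker modules, as in \cite{OW1,MZ}. The
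extraction of a leading coefficient in Section~\ref{s4} is adapted from the first step in the proof
of \cite[Theorem~1]{TZ}.

Section~\ref{s2} introduces $\mathfrak{s}$ and rewrites \eqref{cond}. In Section~\ref{s3} we show
that induction to $\mathfrak{s}$ gives a simple module, and in Section~\ref{s4} we deduce
Theorem~\ref{main}.

\section{A subalgebra in $\mathfrak{V}$ of codimension one}\label{s2}

Write $M:=\mathrm{Ind}_{z,\theta}(\mathbb{C}_{\mathbf{m}})$ and $v:=1\otimes 1\in M$. The elements
$\mathtt{d}_i:=z^{-i}\mathtt{l}_i$ satisfy the same relations as the $\mathtt{l}_i$. For their
differences $\mathtt{e}_i:=\mathtt{d}_i-\mathtt{d}_{i+1}$ this gives
\begin{equation}\label{eqe}
[\mathtt{e}_i,\mathtt{e}_j]=(j-i)(\mathtt{e}_{i+j}-\mathtt{e}_{i+j+1})+\gamma_{ij}\mathtt{c},
\end{equation}
where the $\gamma_{ij}$ are scalars and $\gamma_{ij}=0$ if $i+j>0$. Hence $\mathtt{c}$ and the
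$\mathtt{e}_i$, $i\in\mathbb{Z}$, span a subalgebra $\mathfrak{s}$. We have
$\mathfrak{V}=\mathbb{C}\mathtt{d}_0\oplus\mathfrak{s}$, and the $\mathtt{e}_k$ with $k\geq 1$ form
a basis of $\mathfrak{a}_z$.

Set $\beta:=z^{-4}(m_4-zm_3)$ and consider the operators $f_i:=\mathtt{e}_i+\beta$ on $M$.
By \eqref{eqe},
\begin{equation}\label{eqf}
[f_i,f_j]=(j-i)f_{i+j}-(j-i)f_{i+j+1}+\gamma_{ij}\theta.
\end{equation}
For $k\geq 2$ we have $(\mathtt{d}_k-\mathtt{d}_1)v=z^{-k}m_kv$. By \eqref{eqm}, the numbers
$z^{-k}m_k$, $k\geq 3$, form an arithmetic progression with difference $\beta$. Therefore
$f_kv=\mu_kv$ for all $k\geq 1$, where
\begin{displaymath}
\mu_1=\beta-z^{-2}m_2,\qquad \mu_2=z^{-4}(z^2m_2-2zm_3+m_4),\qquad \mu_3=\mu_4=\dots=0.
\end{displaymath}
Since $\mu_1+\mu_2=z^{-4}(2m_4-3zm_3)$, condition \eqref{cond} is equivalent to
\begin{equation}\label{cond2}
\beta\neq 0\quad\text{and}\quad(\mu_1,\mu_2)\neq(0,0).
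\end{equation}

A {\em word} of length $p\geq 0$ is an expression $f_{i_1}\cdots f_{i_p}v$ with
$i_1,\dots,i_p\in\mathbb{Z}$, and the $f_{i_a}$ are its {\em letters}. The word is {\em standard} if
$i_1\leq\dots\leq i_p\leq 0$. By the PBW Theorem, the vectors $\mathtt{d}_0^ju$, with $j\geq 0$ and
$u$ a standard word, form a basis of $M$ (replacing $\mathtt{e}_i$ by $f_i$ changes a PBW monomial
only by shorter PBW monomials). So, if $W$ is the span of the standard words, then
\begin{equation}\label{eqM}
M=\bigoplus_{j\geq 0}\mathtt{d}_0^jW.
\end{equation}

\section{Induction to $\mathfrak{s}$}\label{s3}

In this section we assume that $(\mu_1,\mu_2)\neq(0,0)$. Let $s\in\{1,2\}$ be the largest index
with $\mu_s\neq 0$. Give the letter $f_i$ degree $s-i$, and let the {\em degree} of a word be the
sum of the degrees of its letters. For $n\in\mathbb{Z}$ let $W_n$ be the span of the standard words
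of degree at most $n$. All letters of a standard word have positive degree, so $W_0=\mathbb{C}v$
and $W_n=0$ for $n<0$.

\begin{lemma}\label{lem}
A word of degree $n$ belongs to $W_n$, and permuting its letters changes it by an element of
$W_{n-1}$.
\end{lemma}

\begin{proof}
We use induction on the length, the case of length $0$ being clear. By \eqref{eqf}, swapping
adjacent letters $f_i$ and $f_j$ changes the word by a linear combination of shorter words. These
have degrees $n-s$, $n-s-1$ and $n-2s+i+j$, and the last one occurs only if $i+j\leq 0$. By
induction they belong to $W_{n-1}$, which proves the second claim.

For the first claim we may now assume that $i_1\leq\dots\leq i_p$. If $i_p\leq 0$, the word is
standard. If $i_p>s$, it is zero. If $0<i_p\leq s$, it equals $\mu_{i_p}$ times a shorter word of
degree at most $n$, and induction applies.
\end{proof}

In particular, for all $k,n\in\mathbb{Z}$ we have
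\begin{equation}\label{eqW}
f_kW_n\subseteq W_{n+s-k}.
\end{equation}
Thus $W$ is an $\mathfrak{s}$-module generated by $v$, namely the one induced from
$\mathbb{C}_{\mathbf{m}}$.

\begin{proposition}\label{prop}
If $(\mu_1,\mu_2)\neq(0,0)$, then the $\mathfrak{s}$-module $W$ is simple.
\end{proposition}

\begin{proof}
Let $X\subseteq W$ be a nonzero submodule, and choose a nonzero $w\in X\cap W_n$ with $n$ as small
as possible. If $n=0$, then $v\in X$ and $X=W$. Suppose that $n>0$. Write $w=P+w'$, where
$w'\in W_{n-1}$ and $P\neq 0$ is a linear combination of standard words of degree $n$. Let
$r\leq 0$ be the smallest index of a letter occurring in $P$, and put $k:=s-r\geq 1$. We claim that
\begin{equation}\label{eqder}
(f_k-\mu_k)w\equiv(r-k)\,\mu_s\,\frac{\partial P}{\partial f_r}\pmod{W_{n-k-1}},
\end{equation}
where the derivative is taken by identifying the standard words with the monomials in commuting
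variables $f_0,f_{-1},f_{-2},\dots$.

Let $u=f_{i_1}\cdots f_{i_p}v$ be a standard word of degree $q$. Since $f_kv=\mu_kv$, we have
\begin{displaymath}
(f_k-\mu_k)u=\sum_{a=1}^p f_{i_1}\cdots[f_k,f_{i_a}]\cdots f_{i_p}v.
\end{displaymath}
The three terms of $[f_k,f_{i_a}]$ in \eqref{eqf} give words of degrees $q-k$, $q-k-1$ and
$q-s+i_a$, and the last one occurs only if $i_a\leq -k$. By Lemma~\ref{lem}, modulo $W_{q-k-1}$ we
may drop the second and the third word, and move the new letter $f_{k+i_a}$ of the first to the
right end:
\begin{displaymath}
(f_k-\mu_k)u\equiv\sum_{a=1}^p(i_a-k)\,
f_{i_1}\cdots f_{i_{a-1}}f_{i_{a+1}}\cdots f_{i_p}\,f_{k+i_a}v\pmod{W_{q-k-1}}.
\end{displaymath}
In particular, $(f_k-\mu_k)u\in W_{q-k}$, and hence $(f_k-\mu_k)w'\in W_{n-k-1}$. If $u$ occurs in
$P$, then $q=n$ and $k+i_a\geq k+r=s$ for all $a$. So $f_{k+i_a}v$ equals $\mu_sv$ when $i_a=r$ and
is zero otherwise. This proves \eqref{eqder}.

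As $f_r$ occurs in $P$, the derivative $\partial P/\partial f_r$ is a nonzero linear combination of
standard words of degree exactly $n-k$. Moreover, $(r-k)\mu_s\neq 0$. Thus $(f_k-\mu_k)w$ is a
nonzero element of $X\cap W_{n-k}$, contrary to the choice of $n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s4}

Assume \eqref{cond2} and let $N$ be a nonzero $\mathfrak{V}$-submodule of $M$. By \eqref{eqM}, it
contains an element $x=\sum_{j=0}^n\mathtt{d}_0^jw_j$ with $w_j\in W$ and $w_n\neq 0$. By
\eqref{eqW}, there is $K$ such that $f_kw_j=0$ for all $j$ and all $k\geq K$. This means that
$\mathtt{d}_{k+1}w_j=\mathtt{d}_kw_j+\beta w_j$ for such $k$. Together with
$\mathtt{d}_k\mathtt{d}_0=(\mathtt{d}_0-k)\mathtt{d}_k$, it gives
\begin{displaymath}
\mathtt{d}_kx=\sum_{j=0}^n(\mathtt{d}_0-k)^j\big(\mathtt{d}_Kw_j+(k-K)\beta w_j\big)
\qquad\text{for all }k\geq K.
\end{displaymath}
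The right hand side is a polynomial in $k$ with coefficients in $M$. Its image in $M/N$ vanishes
for infinitely many $k$, so all its coefficients belong to $N$. The coefficient of $k^{n+1}$ is
$(-1)^n\beta w_n$, and hence $N\cap W\neq 0$. Now Proposition~\ref{prop} gives $v\in N$, that is,
$N=M$. So $M$ is simple, which already proves \cite[Theorem~1]{MW}.

For the converse, assume that \eqref{cond2} fails. The action of $\mathfrak{a}_z$ on
$\mathbb{C}_{\mathbf{m}}$ is given by $\mathtt{e}_k\mapsto\mu_k-\beta$, $k\geq 1$, and we extend it
to a larger subalgebra $\mathfrak{p}$ as follows.
\begin{itemize}
\item If $\beta=0$, let $\mathfrak{p}$ be the span of the $\mathtt{d}_k$, $k\geq 1$. Send
$\mathtt{d}_1$ to $\mu_1+\mu_2$, $\mathtt{d}_2$ to $\mu_2$, and $\mathtt{d}_k$ to $0$ for $k\geq 3$.
This is an action because $[\mathfrak{p},\mathfrak{p}]$ is spanned by the $\mathtt{d}_k$, $k\geq 3$.
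\item If $\mu_1=\mu_2=0$, let $\mathfrak{p}$ be the span of the $\mathtt{e}_k$, $k\geq 0$, and send
each of them to $-\beta$. By \eqref{eqe}, $\mathfrak{p}$ is a subalgebra and this is an action.
\end{itemize}
In both cases $M$ maps onto the nonzero module
$U(\mathfrak{V})\otimes_{U(\mathfrak{p}\oplus\mathbb{C}\mathtt{c})}\mathbb{C}_{\mathbf{m}}$. For
$y\in\mathfrak{p}\setminus\mathfrak{a}_z$ the vectors $v$ and $yv$ are linearly independent by the
PBW Theorem, while their images are dependent. The kernel is therefore a nonzero proper submodule
of $M$. \qed

\end{document}
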